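# Boundary central charge from bulk odd viscosity – beyond $p$-wave pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The improved odd viscosity of a chiral superfluid has been proposed as a bulk measure of the boundary chiral central charge $c$. We compute this observable at second order in the wave-vector, for any pairing channel and any number of bands. We show that its coefficient is a topological invariant, and express it through the angular momenta of the quasiparticle states at zero and infinite momentum. For $\ell$-wave pairing the coefficient is $(2-\ell^2)c$. Its earlier identification with $c$ therefore holds for $p$-wave pairing, but fails in both sign and magnitude in all higher partial waves. The corrected relation allows a bulk measurement of $c$ for every $\ell$. If the fermions carry unknown internal angular momenta, the measurement determines $c$ modulo 12, and this is optimal.

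## I. Introduction

A two-dimensional fluid that breaks time reversal can respond to a strain-rate with a stress that does no work. This response is the odd, or Hall, viscosity $\eta_{\rm o}$ [1]. In a chiral superfluid (CSF) of density $n_0$, whose Cooper pairs carry angular momentum $\ell$, its value at zero wave-vector is [2,3]

$$\eta_{\rm o}^{(1)}=-\ell n_0/4,\qquad \hbar=1. \tag{1}$$

This measures $\ell$, but does not distinguish topological phases with the same $\ell$. These are labeled by the chiral central charge $c$ of the boundary Majorana modes [4].

Golan, Hoyos and Moroz [5] showed that $c$ enters the $q^2$ correction to Eq. (1), together with non-universal terms. To cancel those terms they introduced the *improved* odd viscosity $\tilde\eta_{\rm o}$, a combination of the odd viscosity, the odd conductivity and the mixed stress–current response. At zero frequency and small $q$ it takes the form

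$$\tilde\eta_{\rm o}^{(1)}=-\frac{c_{\rm app}}{96\pi}\,q^2+\cdots, \tag{2}$$

where we borrow the name *apparent central charge* for $c_{\rm app}$ from Bradlyn and Read [6]. The main result of Ref. [5] is that $c_{\rm app}=c$ in $\ell$-wave CSFs.

Two steps toward that result were not established in general. First, Ref. [5] notes that it has no general proof that other third-order terms in the effective action leave Eq. (2) unchanged. Second, the second Wen–Zee term, which is locally indistinguishable from the gravitational Chern–Simons term [6–8], was set to zero for all $\ell$. This was checked in one $p$-wave model, with Higgs fluctuations omitted. Later work reviewed the proposal [9] and studied the odd viscosity of charged superconductors [10]. To our knowledge, neither step has been revisited.

In this paper we settle both. We show that Eq. (2) contains no non-universal contribution, with the Goldstone and Higgs fields included. We then compute $c_{\rm app}$ for a general isotropic, gapped Bogoliubov–de Gennes (BdG) Hamiltonian. For the $\ell$-wave CSFs of Ref. [5] we find

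$$c_{\rm app}=(2-\ell^2)\,c. \tag{3}$$

Thus the second Wen–Zee term is present in every topologically non-trivial CSF with $|\ell|\ge2$. For example, a $d+id$ superfluid with $c=-2$ has $c_{\rm app}=+4$. Since $2-\ell^2$ never vanishes, Eqs. (1)–(3) determine $c$ from bulk data in every pairing channel.

## II. Building blocks

We follow the conventions of Ref. [5]. The CSF is coupled to a $U(1)$ field $A_\mu$ and a spatial metric $G_{ij}=\delta_{ij}+2u_{ij}$. With a symmetric vielbein, the spin connection and curvature are, to leading order in the strain $u_{ij}$,

$$\omega_j=\varepsilon^{lk}\partial_ku_{lj},\qquad \omega_t=-\tfrac12\varepsilon^{jk}u_{ij}\partial_tu_{ik},\qquad R=2(\partial_i\partial_ju_{ij}-\partial^2u_{ii}). \tag{4}$$

We allow several fermion species $\psi_a$, with geometric spins $s_a$ that are all integer or all half-integer. The physical CSFs of Ref. [5] have $s_a=0$. Non-zero $s_a$ arise, for example, with spin-orbit coupling. If $\ell$ denotes the total angular momentum of a pair, the fermions and the Goldstone field $\theta$ have covariant derivatives

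$$\nabla_\mu\psi_a=(\partial_\mu+iA_\mu+is_a\omega_\mu)\psi_a,\qquad \nabla_\mu\theta=\partial_\mu\theta-A_\mu-\tfrac{\ell}{2}\omega_\mu. \tag{5}$$

Integrating out all dynamical fields gives the induced action $S_{\rm ind}[A,u]$. For traceless strain, $\eta^{(1)}_{\rm o}$ is defined by the term $-\eta_{\rm o}^{(1)}\varepsilon^{ik}u_{ij}\partial_tu_{kj}$ in its Lagrangian. The improved viscosity is defined in the same way from

$$\tilde S_{\rm ind}[A,u]=S_{\rm ind}[A-\tfrac{\ell}{2}\omega,\,u]. \tag{6}$$

By the chain rule, it is a combination of linear responses of the physical CSF [5].

Equation (6) is also the induced action of an *auxiliary* CSF, in which $\theta$ is neutral under frame rotations and the fermions have spins $j_a=s_a-\ell/2$. The spin matrix of its Nambu spinor $(\psi_a,\psi_a^\dagger)$ is

$$\Sigma={\rm diag}(j_a,\,-j_a). \tag{7}$$

From here on we work with the auxiliary CSF, at $A_t=-\mu$ and $A_i=0$.

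We make two assumptions, both of which also underlie Ref. [5]:

1. The theory is invariant under $U(1)$ gauge transformations, frame rotations and time-independent spatial diffeomorphisms. The ground state preserves $\mathcal{PT}$, the product of a reflection and time reversal.
2. The only gapless bulk field is $\theta$, and its stiffness is non-zero. The responses at fixed $\theta$ are local and admit a derivative expansion.

Galilean symmetry is not needed.

## III. Effective field theory

Rather than list all third-order terms in the effective Lagrangian, we constrain the responses they can produce.

### A. Form of the response

First hold $\theta$ constant and integrate out the fermions and Higgs fields. The zero-frequency odd viscosity comes from the part of the action that is quadratic in $u$ and has one time derivative.

At $\mathbf q\neq0$, any strain can be written as $u_{ij}=\partial_{(i}\xi_{j)}+\phi\,\delta_{ij}$. By isotropy, a term involving $\phi$ alone has the form $\phi f(\partial^2)\partial_t\phi$, which is a total derivative. The field $\xi$ can be removed by a time-dependent diffeomorphism, at the cost of the Noether term

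$$\mathcal L=-g_i\,\partial_t\xi^i, \tag{8}$$

where $g_i$ is the momentum density.

To first order in time derivatives, $g_i$ takes its ground-state value in the instantaneous metric. It is therefore a local covariant vector built from $G_{ij}$ alone. At linear order in $u$,

$$g_i=\frac{c_{\rm app}}{96\pi}\,\varepsilon^{ij}\partial_jR+b\,\partial_iR+O(\partial^5), \tag{9}$$

which defines two real constants. Symmetry under $\mathcal{PT}$ sets $b=0$.

Equation (4) gives $\omega_j=\varepsilon^{jk}\partial_k\phi-\frac12\partial_j(\varepsilon^{kl}\partial_k\xi_l)$. Up to total derivatives and higher gradients, Eqs. (8) and (9) are then equivalent to

$$\mathcal L=\frac{c_{\rm app}}{48\pi}\,\varepsilon^{ij}\omega_i\partial_t\omega_j. \tag{10}$$

This is the quadratic part of $-(c_{\rm app}/48\pi)\,\omega{\rm d}\omega$. For traceless strain it gives Eq. (2).

### B. The Goldstone field

Now let $\theta$ fluctuate. Since it is a scalar, a static vertex linear in both $\theta$ and $u$ must have the form $\theta f(\partial^2)R$. This is forbidden by $\mathcal{PT}$, under which $\theta\to-\theta$.

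Every $\theta$–$u$ vertex therefore contains a time derivative. At fixed $\mathbf q\ne0$ the static propagator of $\theta$ is finite, so Goldstone exchange enters the action only at second order in frequency. It does not affect the zero-frequency viscosity.

Each Goldstone loop costs three powers of momentum [5,11]. The leading Lagrangian depends only on $\partial_t\theta$ and $G^{ij}\partial_i\theta\partial_j\theta$, and is even under reflection. A reflection-odd loop needs a subleading vertex, so it enters the action at fourth order or higher. Its contribution to Eq. (2) is $O(q^3)$.

### C. Non-renormalization

It remains to show that $c_{\rm app}$ cannot vary within a phase. We adapt the Berry-curvature viewpoint that Ref. [6] developed for gapped phases.

Let $\lambda$ be any microscopic coupling, varied so that assumptions 1 and 2 continue to hold. At constant $\theta$, the terms in the action with one time derivative define a connection on the space of pairs $(G,\lambda)$. Its curvature $\Omega$ is closed. Hence, for any two strains $u,u'$,

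$$\partial_\lambda\Omega(u,u')=\delta_u\,\Omega(\partial_\lambda,u')-\delta_{u'}\,\Omega(\partial_\lambda,u). \tag{11}$$

The mixed component $\Omega(\partial_\lambda,u)=\int\!\sqrt G\,t^{ij}u_{ij}$ is an observable: it gives the stress induced by $\partial_t\lambda$ in a static metric. So $t^{ij}$ is a local, covariant, symmetric tensor built from the metric. Through second order in derivatives, the only possibility is

$$t^{ij}=(t_0+t_1R)\,G^{ij}.$$

This contains no $\varepsilon$ tensor, so the right side of Eq. (11) is reflection-even at this order. By Eq. (10), the reflection-odd part of the left side is proportional to $\partial_\lambda c_{\rm app}$. We conclude that

$$\partial_\lambda c_{\rm app}=0. \tag{12}$$

In particular, $c_{\rm app}$ is unaffected by Higgs fluctuations, residual interactions and non-minimal couplings to curvature. The argument does not apply to the unimproved viscosity, because constant $\theta$ is not a covariant condition in the physical CSF.

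Equation (12) does not fix the value of $c_{\rm app}$. A second Wen–Zee term $(\nu\overline{s^2}/4\pi)\,\omega{\rm d}\omega$ gives $c_{\rm app}=c-12\,\nu\overline{s^2}$ [6], where $\nu\overline{s^2}$ denotes a single coefficient.

Reference [5] argued that this coefficient vanishes along with that of $A{\rm d}A$, because only the unbroken generator should have a Chern–Simons term. In the auxiliary CSF, however, $\omega$ is itself the gauge field of the unbroken generator. The term $\omega{\rm d}\omega$ is therefore allowed on its own, and its coefficient must be computed.

## IV. Microscopic computation

By Eq. (12), it is enough to compute $c_{\rm app}$ for one representative of each phase. We take a covariant BdG Hamiltonian with a fixed order parameter, subject to the following conditions:

- The flat-space Hamiltonian $H(\mathbf k)$ is gapped. Both it and its strain vertex are smooth in momentum, with polynomially bounded derivatives.
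- The pairing terms and their derivatives decay faster than any power at large momentum, where all normal-state bands lie a finite energy above $\mu$.

An example with $s_a=0$ and $\ell>0$ is

$$H(\mathbf k)=\begin{pmatrix}\frac{\mathbf k^2}{2m}-\mu&\Delta(\mathbf k)\\ \Delta^\dagger(\mathbf k)&\mu-\frac{\mathbf k^2}{2m}\end{pmatrix},\qquad \Delta=\Delta_0(k_x+ik_y)^\ell e^{-\mathbf k^2/\Lambda^2}, \tag{13}$$

with an additional spin-singlet factor when $\ell$ is even.

Let $P(\mathbf k)$ be the projector on negative energies, with values $P_0$ at $\mathbf k=0$ and $P_\infty$ at infinity. Both commute with $\Sigma$. In Appendix A we use Ward identities to eliminate the strain vertex, and express $c_{\rm app}$ as a momentum integral involving only $P$ and $\Sigma$. In Appendix B we show that the integrand is a total derivative. The result is

$$\boxed{\,c_{\rm app}={\rm tr}\left[(P_0-P_\infty)(\Sigma-2\Sigma^3)\right].\,} \tag{14}$$

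For comparison, $c$ is half the BdG Chern number [4], which has a known expression in terms of the same data [12]:

$$c=\frac{1}{4\pi i}\int{\rm d}^2k\;{\rm tr}\,P[\partial_{k_x}P,\partial_{k_y}P]=\tfrac12\,{\rm tr}\left[(P_0-P_\infty)\Sigma\right]. \tag{15}$$

If $s_a=0$, then $\Sigma^3=(\ell^2/4)\Sigma$, and Eqs. (14) and (15) give Eq. (3). Equivalently,

$$\nu\overline{s^2}=\frac{\ell^2-1}{12}\,c. \tag{16}$$

This holds for any number of species and Fermi surfaces, and for any radial form of the gap. For the model (13) at $\mu>0$, the values are:

| Pairing | $\ell$ | $c$ | $c_{\rm app}$ | $\nu\overline{s^2}$ |
|---|---|---|---|---|
| spinless $p$ | 1 | $-1/2$ | $-1/2$ | $0$ |
| singlet $d$ | 2 | $-2$ | $4$ | $-1/2$ |
| spinless $f$ | 3 | $-3/2$ | $21/2$ | $-1$ |
| singlet $g$ | 4 | $-4$ | $56$ | $-5$ |

Three benchmarks are available. None of them is used in the derivation.

1. **The $p$-wave model.** For $\ell=\pm1$ we recover the one-loop result of Ref. [5], including its sign and normalization.

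2. **Landau levels.** In the singlet model (13), a magnetic field coupled to the conserved spin acts on $(\psi_\uparrow,\psi_\downarrow^\dagger)$ as an ordinary magnetic field. The pairing operator then annihilates the lowest $\ell$ Landau levels of one Nambu component, and these levels cross zero energy at the topological transition. The induced Lagrangian of $\ell$ filled levels is [7]
$$\frac{\ell}{4\pi}\Big(A{\rm d}A+\ell A{\rm d}\omega+\frac{2\ell^2-1}{6}\,\omega{\rm d}\omega\Big).$$
The spin of the Nambu component shifts $A\to A-\ell\omega/2$, after which the coefficient of $\omega{\rm d}\omega$ is $-\ell(2-\ell^2)/48\pi$. These levels carry central charge $\ell$, so the ratio $c_{\rm app}/c$ agrees with Eq. (3).

3. **The anti-Pfaffian.** A quantum Hall state has the induced Lagrangian
$$\frac{\nu}{4\pi}(A+\bar s\omega){\rm d}(A+\bar s\omega)-\frac{\tilde c}{48\pi}\,\omega{\rm d}\omega.$$
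The Lagrangians of particle-hole conjugate states add up to that of a filled level, which has $(\nu,\bar s,\tilde c)=(1,\frac12,1)$ [13]. The Pfaffian values $(\frac12,\frac32,\frac32)$ therefore give $(\frac12,-\frac12,\frac{23}2)$ for the anti-Pfaffian. This state is also an $f$-wave CSF of composite fermions [14], with central charge $-\frac32$ in the paired sector and $1$ in the charge sector. Equation (3) gives $\tilde c=1+(2-9)(-\frac32)=\frac{23}{2}$, as required. The identification $c_{\rm app}=c$ would give $-\frac12$.

## V. Linear response and the measurement of $c$

Both $c$ and $c_{\rm app}$ are constant within a phase. The relations between them therefore extend to every interacting CSF that can be connected to a BdG state while assumptions 1 and 2 hold.

For $s_a=0$, Eqs. (1)–(3) give

$$\boxed{\,c=\frac{96\pi}{\ell^2-2}\,\lim_{q\to0}\frac{\tilde\eta^{(1)}_{\rm o}(q)}{q^2},\qquad \ell=-\frac{4\eta^{(1)}_{\rm o}(0)}{n_0},\,} \tag{17}$$

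with the responses taken at zero frequency. Every quantity on the right is a bulk observable. The Galilean-invariant protocol of Ref. [5], which measures currents in place of stresses, follows from the same term in the action and needs the same factor $2-\ell^2$.

We next ask how much can be learned when the spins $s_a$ are unknown. Let $\mathcal N_j$ be the number of negative-energy states with $\Sigma=j$ at $\mathbf k=0$, minus the number at infinity. Particle-hole symmetry gives $\mathcal N_{-j}=-\mathcal N_j$, so

$$c=\sum_{j>0}\mathcal N_j\,j,\qquad c_{\rm app}=\sum_{j>0}\mathcal N_j\,(2j-4j^3). \tag{18}$$

The $j$ are either all half-integer or all integer, according to the parity of $\ell+2s_a$. In these two cases we use, respectively,

$$c-c_{\rm app}=\tfrac12\sum_{j>0}\mathcal N_j(2j-1)(2j)(2j+1),\qquad c+\tfrac12c_{\rm app}=-2\sum_{j>0}\mathcal N_j(j-1)j(j+1).$$

A product of three consecutive integers is divisible by 6, and by 24 if the middle one is odd. Therefore

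$$c\equiv\begin{cases}c_{\rm app}\pmod{12},& \ell+2s_a\ \text{odd},\\[2pt] -c_{\rm app}/2\pmod{12},& \ell+2s_a\ \text{even}.\end{cases} \tag{19}$$

The modulus 12 cannot be improved. To see this, note that any finite set of integers $\mathcal N_j$ can be realized at fixed $\ell$, by stacking species with $\mu>0$ and $s_a=j+\ell/2$. For half-integer $j$, pair the species with itself, with relative angular momentum $-2j$. For integer $j$, pair it with a $j=0$ species, with relative angular momentum $-j$. Each such block adds ${\rm sgn}(j)$ to $\mathcal N_{|j|}$.

The choices $(\mathcal N_{1/2},\mathcal N_{3/2})=(21,1)$ and $(\mathcal N_1,\mathcal N_2)=(14,-1)$ both have $c=12$ and $c_{\rm app}=0$. Adding the appropriate one to a given CSF shifts $c$ by 12 and leaves $\ell$ and Eq. (2) unchanged.

## VI. Discussion

The central results are the invariance (12) and the formula (14). Together they give the $q^2$ coefficient of the improved odd viscosity in any pairing channel, complete the argument of Ref. [5] for $p$-wave CSFs, and correct its conclusion for $|\ell|\geq2$. Equations (17) and (19) state what this coefficient reveals about the boundary.

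Higher partial waves are already known to differ from the $p$-wave case in their total angular momentum, because of spectral flow at the boundary [15]. The difference found here is a quantized bulk property. It also enlarges the signal: the coefficient in Eq. (2) is 8 times larger in magnitude for singlet $d$-wave pairing than for spinless $p$-wave pairing, and 21 times larger for spinless $f$-wave pairing.

Equation (14) is exact within BdG theory. Its extension to interacting systems is an effective field theory argument, and rests on the locality assumption of Sec. II. We have not treated long-range interactions, additional Goldstone modes, lattices with only discrete rotation symmetry, or phases with no BdG representative.

## Appendix A: Reduction to the flat-space projector

### 1. Berry curvature

We use fermion fields rescaled by $G^{1/4}$, so that the inner product does not depend on the metric. The quadratic Lagrangian with one time derivative then has two parts.

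One is the coupling of $\omega_t$ to the ground-state spin density. By Eq. (4) it has no spatial derivatives, so it does not affect $c_{\rm app}$. The other is the Berry term $\frac12\Omega_B(u,\partial_tu)$, where

$$\Omega_B(u,u')=\tfrac i2\,{\rm Tr}\,P[\delta_uP,\delta_{u'}P]. \tag{A1}$$

The factor $\frac12$ in Eq. (A1) compensates for Nambu doubling.

For $u_{ij}=\partial_{(i}\xi_{j)}$, covariance gives

$$\delta_\xi P=i[\Gamma_\xi,P],\qquad \Gamma_\xi=\tfrac12\{\xi^i,p_i\}+\tfrac12\varepsilon^{ij}(\partial_i\xi_j)\Sigma. \tag{A2}$$

The last term is the frame rotation that keeps the vielbein symmetric.

Since $\delta_uP$ is block off-diagonal with respect to $P$, Eqs. (A1) and (A2) give $\Omega_B(\xi,u)=\frac12{\rm Tr}(\Gamma_\xi\delta_uP)$. The corresponding cross term in the Lagrangian is $-\Omega_B(\partial_t\xi,u)$. Comparing with Eq. (8), we have at third order in gradients

$$\int{\rm d}^2x\,\xi^ig_i=\tfrac12{\rm Tr}(\Gamma_\xi\,\delta_uP). \tag{A3}$$

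For a strain $u_{ij}e^{i\mathbf q\cdot\mathbf x}$, write

$$\langle\mathbf k+\tfrac{\mathbf q}2|\delta P|\mathbf k-\tfrac{\mathbf q}2\rangle=u_{ij}\Pi^{ij}(\mathbf k,\mathbf q),\qquad P_\pm=P(\mathbf k\pm\tfrac{\mathbf q}{2}).$$

The gap makes $\Pi^{ij}$ smooth, by the resolvent formula for $\delta P$. Both $\Pi^{ij}$ and $P-P_\infty$ decay rapidly in $\mathbf k$, because at large momentum they vanish in the absence of pairing.

In the rest of the appendices we use the complex notation

$$k=k_x+ik_y,\qquad z=q_x+iq_y,\qquad \partial=\partial/\partial k,\qquad \bar\partial=\partial/\partial\bar k,\qquad \mathbf e=(1,i),$$

so that $\mathbf q\cdot\partial_{\mathbf k}=z\partial+\bar z\bar\partial$. We define the shear and dilatation responses and their Taylor coefficients by

$$X=\tfrac12e_ie_j\Pi^{ij}=\sum_nX_nz^n+O(\bar z),\qquad Y=\Pi^{ii}=\sum_{m,n}Y_{mn}z^m\bar z^n.$$

In Eq. (A3), choose $u_{ij}=\frac12e_ie_je^{i\mathbf q\cdot\mathbf x}$ and $\boldsymbol\xi=\mathbf e\,e^{-i\mathbf q\cdot\mathbf x}$. Then $R=-z^2e^{i\mathbf q\cdot\mathbf x}$, and the kernel of $\Gamma_\xi$ is $k+z\Sigma/2$. By Eq. (9), the left side per unit area is $-z^3(c_{\rm app}/96\pi+ib)$. Hence

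$$c_{\rm app}=-48\pi\int\frac{{\rm d}^2k}{(2\pi)^2}\,w,\qquad w={\rm Re}\,{\rm tr}\left(kX_3+\tfrac12\Sigma X_2\right). \tag{A4}$$

### 2. Ward identities

Call a matrix function $O(\mathbf k)$ *covariant* if

$$(k\partial-\bar k\bar\partial)O=[O,\Sigma]. \tag{A5}$$

Rotation symmetry says that $P$ is covariant. So are $\Sigma$ and $M=\partial\bar\partial P$. Products, $k\partial$ and $\bar k\bar\partial$ all preserve covariance.

Now apply Eq. (A2) to $\boldsymbol\xi=\mathbf e\,e^{i\mathbf q\cdot\mathbf x}$. Using $q_{(i}e_{j)}=\frac12(z\delta_{ij}+\bar ze_ie_j)$, we get

$$\tfrac z2Y+\bar zX=-k(P_+-P_-)+\tfrac z2(P_+\Sigma-\Sigma P_-). \tag{A6}$$

Hermiticity of $\delta P$ for real strain implies $Y_{mn}^\dagger=(-1)^{m+n}Y_{nm}$. The $z^2$ term of Eq. (A6) gives $Y_{10}=\frac12\{\Sigma,\partial P\}$, and hence $Y_{01}=-\frac12\{\Sigma,\bar\partial P\}$. The $\bar z$, $z\bar z$ and $z^2\bar z$ terms then give

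$$X_0=-k\bar\partial P,\qquad X_1=\tfrac12\{\Sigma,\bar\partial P\},\qquad X_2=-\tfrac12Y_{11}-\tfrac18k\partial M+\tfrac18[M,\Sigma]. \tag{A7}$$

The matrix $Y_{11}$ depends on how the model couples to curvature, and is not fixed by symmetry. It is Hermitian, however. Using Eq. (A5) for $M$, the anti-Hermitian part of $X_2$ is therefore known:

$$\tfrac12(X_2-X_2^\dagger)=\tfrac1{16}[M,\Sigma]. \tag{A8}$$

### 3. The projector constraint

Set $Q=2P-1$ and $a=\partial P$. Call a matrix *even* if it commutes with $Q$, and *odd* if it anticommutes with $Q$. The matrices

$$\alpha=k\partial P,\qquad \beta=\bar k\bar\partial P=\alpha^\dagger$$

are odd. Equation (A5) for $P$ reads $\alpha-\beta=[P,\Sigma]$, so

$$\Sigma=\sigma+Q(\alpha-\beta), \tag{A9}$$

where $\sigma$ is the even part of $\Sigma$.

Linearizing $P^2=P$ gives $Q_+X+XQ_-=0$. At $\bar z=0$, its $z^2$ and $z^3$ terms are

$$\begin{aligned}\{Q,X_2\}&=-[a,X_1]-\tfrac14\{\partial a,X_0\},\\ \{Q,X_3\}&=-[a,X_2]-\tfrac14\{\partial a,X_1\}-\tfrac1{24}[\partial^2a,X_0].\end{aligned} \tag{A10}$$

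Multiply the first line by $Q\sigma/2$ and the second by $Q/2$, and take traces. With $\{Q,\partial a\}=-4a^2$, this gives

$$\begin{aligned}{\rm tr}\,\sigma X_2&=-\tfrac12{\rm tr}\,Q\sigma[a,X_1]+\tfrac k8{\rm tr}\,Q\sigma\{\partial a,\bar\partial P\},\\ {\rm tr}\,X_3&=-{\rm tr}\,QaX_2+\tfrac12{\rm tr}\,a^2X_1-\tfrac k{24}{\rm tr}\,Q(\bar\partial P)\partial^2a.\end{aligned} \tag{A11}$$

After inserting Eqs. (A9) and (A11) into $w$, the matrix $X_2$ remains only in $-\frac12{\rm Re\,tr}[Q(\alpha+\beta)X_2]$. Since $Q(\alpha+\beta)$ is anti-Hermitian, only the part (A8) contributes. The model-dependent matrix $Y_{11}$ drops out.

Writing $\langle O\rangle={\rm Re\,tr}(QO)$, we obtain $|k|^2w=\sum_{n=1}^5T_n$, with

$$\begin{aligned}
T_1&=-\tfrac1{32}\langle(\alpha+\beta)[k\partial\beta,\Sigma]\rangle,\\
T_2&=-\tfrac18\langle\sigma[\alpha,\{\Sigma,\beta\}]\rangle,\\
T_3&=\tfrac1{16}\langle\sigma\{(k\partial-1)\alpha,\beta\}\rangle,\\
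T_4&=\tfrac14\langle Q\alpha^2\{\Sigma,\beta\}\rangle,\\
T_5&=-\tfrac1{24}\langle\beta\,(k\partial-1)(k\partial-2)\alpha\rangle.
\end{aligned} \tag{A12}$$

These are traces of covariant matrices, so they depend only on $\tau=\log|k|$. Equation (A4) becomes

$$c_{\rm app}=-24\int_{-\infty}^{\infty}{\rm d}\tau\sum_{n=1}^5T_n. \tag{A13}$$

## Appendix B: Evaluation of the momentum integral

### 1. Algebraic preliminaries

The bracket $\langle\cdot\rangle$ vanishes on odd matrices and satisfies $\langle O^\dagger\rangle=\langle O\rangle$. Also, $\langle OO'\rangle=\pm\langle O'O\rangle$, with the upper sign for two even matrices and the lower sign for two odd ones.

Define the derivations

$$DO=k\partial O-[O,Q\alpha],\qquad \bar DO=\bar k\bar\partial O-[O,Q\beta].$$

Both annihilate $Q$, so they preserve evenness and oddness. For covariant $O$,

$$\langle DO\rangle=\langle\bar DO\rangle=\tfrac12\partial_\tau\langle O\rangle. \tag{B1}$$

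If $O$ contains a factor $\alpha$ or $\beta$, then $\langle O\rangle$ vanishes at $\tau=\pm\infty$. We write $\simeq$ for equality up to $\tau$-derivatives of such terms, which do not contribute to Eq. (A13).

We need three identities:

$$D\sigma=\bar D\sigma=[\alpha,\beta]\equiv F,\qquad D\beta=\bar D\alpha\equiv h=h^\dagger,\qquad D\alpha=h+[\alpha,\sigma]. \tag{B2}$$

The first is the even part of $k\partial\Sigma=\bar k\bar\partial\Sigma=0$. The second is the odd part of $k\partial\beta=\bar k\bar\partial\alpha=|k|^2M$. The third is the odd part of Eq. (A5) for $\alpha$.

The definition of $D$ also gives

$$k\partial\beta=h-Q\{\alpha,\beta\},\qquad k\partial\alpha=D\alpha-2Q\alpha^2,\qquad \left[(k\partial)^2\alpha\right]_{\rm odd}=D^2\alpha-4\alpha^3. \tag{B3}$$

### 2. The five terms

Introduce

$$\begin{aligned}
I_1&=\langle\sigma\{\alpha,\beta\}\rangle,& I_2&=\langle F\{\alpha,\beta\}\rangle,& I_3&=\langle\sigma\{h,\alpha\}\rangle=\langle\sigma\{h,\beta\}\rangle,\\
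I_4&=\langle\sigma\alpha\sigma\beta\rangle,& I_5&=\langle\alpha^3\beta\rangle=\tfrac12\langle\alpha^2F\rangle,& I_6&=\langle\sigma^2F\rangle.
\end{aligned}$$

Substitute Eqs. (A9), (B2) and (B3) into Eq. (A12), and drop odd matrices. The first four terms become

$$\begin{aligned}
T_1&=-\tfrac1{32}\big\langle(\alpha+\beta)\big([h,\sigma]-\{\{\alpha,\beta\},\alpha-\beta\}\big)\big\rangle=-\tfrac1{16}(I_2+I_3),\\
T_2&=-\tfrac18\langle\sigma[\alpha,\{\sigma,\beta\}]\rangle=-\tfrac18(2I_4+I_6),\\
T_3&=\tfrac1{16}\langle\sigma\{h+[\alpha,\sigma]-\alpha,\beta\}\rangle=\tfrac1{16}(I_3+2I_4-I_6-I_1),\\
T_4&=\tfrac14\langle\alpha^2F\rangle=\tfrac12I_5.
\end{aligned} \tag{B4}$$

The fifth is $T_5=-\frac1{24}\langle\beta(D^2\alpha-4\alpha^3-3D\alpha+2\alpha)\rangle$. Its four pieces are

$$\begin{aligned}
\langle\beta D^2\alpha\rangle&\simeq-\langle h(h+[\alpha,\sigma])\rangle=-I_3,&\qquad \langle\beta\alpha^3\rangle&=-I_5,\\
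\langle\beta D\alpha\rangle&=\langle\beta h\rangle+I_1\simeq\tfrac12I_1,& \langle\beta\alpha\rangle&=-\tfrac12\langle F\rangle.
\end{aligned}$$

Here we used $\langle h^2\rangle=0$, which holds because $h$ is odd, and $0\simeq\langle D(\beta\alpha)\rangle=2\langle\beta h\rangle+I_1$. Thus

$$T_5\simeq\tfrac1{24}I_3-\tfrac16I_5+\tfrac1{16}I_1+\tfrac1{24}\langle F\rangle. \tag{B5}$$

### 3. The total derivative

In the sum of Eqs. (B4) and (B5), $I_1$ cancels. The remainder can be arranged as

$$\sum_nT_n\simeq\tfrac1{24}\langle F\rangle-\tfrac14I_6+\tfrac16(I_3+2I_5)-\tfrac1{16}(I_2+2I_3+2I_4-I_6). \tag{B6}$$

By Eq. (B2), both parentheses are derivatives that integrate to zero:

$$I_3+2I_5=\langle\bar D(\sigma\alpha^2)\rangle\simeq0,\qquad I_2+2I_3+2I_4-I_6=\langle D(\sigma\{\alpha,\beta\})\rangle\simeq0.$$

Since $F=D\sigma$, Eq. (B1) gives $\langle F\rangle=\frac12\partial_\tau\langle\sigma\rangle$ and $I_6=\frac16\partial_\tau\langle\sigma^3\rangle$. Therefore

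$$\sum_nT_n\simeq\tfrac1{48}\,\partial_\tau\langle\sigma-2\sigma^3\rangle. \tag{B7}$$

At both ends of the integration range $\alpha=\beta=0$, so $\sigma=\Sigma$. Equation (A13) now yields

$$c_{\rm app}=-\tfrac12{\rm tr}\left[(Q_\infty-Q_0)(\Sigma-2\Sigma^3)\right]={\rm tr}\left[(P_0-P_\infty)(\Sigma-2\Sigma^3)\right],$$

which is Eq. (14).

The same identities give $i|k|^2\,{\rm tr}\,P[\partial_{k_x}P,\partial_{k_y}P]=\langle F\rangle=\frac12\partial_\tau\langle\sigma\rangle$. Integrating this reproduces Eq. (15) in our conventions.

## References

[1] J. E. Avron, R. Seiler and P. G. Zograf, Phys. Rev. Lett. **75**, 697 (1995).

[2] N. Read, Phys. Rev. B **79**, 045308 (2009); N. Read and E. H. Rezayi, Phys. Rev. B **84**, 085316 (2011).

[3] C. Hoyos, S. Moroz and D. T. Son, Phys. Rev. B **89**, 174507 (2014).

[4] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[5] O. Golan, C. Hoyos and S. Moroz, Phys. Rev. B **100**, 104512 (2019), arXiv:1902.10725.

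[6] B. Bradlyn and N. Read, Phys. Rev. B **91**, 165306 (2015), arXiv:1502.04126.

[7] A. G. Abanov and A. Gromov, Phys. Rev. B **90**, 014435 (2014), arXiv:1401.3703.

[8] A. Gromov, K. Jensen and A. G. Abanov, Phys. Rev. Lett. **116**, 126802 (2016).

[9] O. Golan, *Geometric and computational aspects of chiral topological quantum matter*, arXiv:2106.10897.

[10] F. Rose, O. Golan and S. Moroz, SciPost Phys. **9**, 006 (2020).

[11] D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).

[12] C. Fang, B. A. Bernevig and M. J. Gilbert, *Topological crystalline superconductors with linearly and projectively represented $C_n$ symmetry*, arXiv:1701.01944.

[13] D. X. Nguyen, T. Can and A. Gromov, Phys. Rev. Lett. **118**, 206602 (2017), arXiv:1612.07799.

[14] D. T. Son, Phys. Rev. X **5**, 031027 (2015).

[15] Y. Tada, W. Nie and M. Oshikawa, Phys. Rev. Lett. **114**, 195301 (2015); G. E. Volovik, arXiv:1409.8638.
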